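\documentclass[12pt,a4paper]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[a4paper,left=25mm,right=25mm,top=30mm,bottom=30mm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\DeclareMathOperator{\PSL}{PSL}\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSU}{PSU}\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rad}{rad}\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\Br}{Br}
\newcommand{\sHom}{\underline{\Hom}}
\newcommand{\bG}{\mathbf G}\newcommand{\bH}{\mathbf H}
\newcommand{\bL}{\mathbf L}\newcommand{\bU}{\mathbf U}
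\newcommand{\bK}{\mathbf K}\newcommand{\bC}{\mathbf C}
\newcommand{\cF}{\mathcal F}\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Blocks with semidihedral defect groups]{The source algebras of blocks
with semidihedral defect groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the source algebras of arbitrary blocks of finite groups with a
semidihedral defect group of order $2^n$. For $n\geq 5$ there are exactly
twelve splendid Morita equivalence classes: six classes of principal blocks, and
their twists by the endotrivial module of order two. For $n=4$ there are fifteen
or sixteen, the additional ones coming from $3.M_{10}$ and from the Monster.
\end{abstract}

\maketitle

\section{Introduction}

The source algebra of a block determines its module category, its fusion system,
its generalized decomposition numbers, and the vertices and sources of its
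modules. Puig's Finiteness Conjecture says that a given defect group admits
finitely many source algebras. Behind it stands the finer problem of listing
them, that is, of classifying blocks up to \emph{splendid Morita equivalence}.
For Klein four defect groups this was done in \cite{CEKL11}. For the other defect
groups of tame representation type, the principal blocks were classified by
Koshitani and Lassueur \cite{KL20a,KL20b} and by Koshitani, Lassueur and Sambale
\cite{KLS22}. Koshitani, Lassueur, Tuvay and Y{\i}lmaz \cite{KLTY26} recently
treated dihedral blocks of maximal defect, and raised the problem for arbitrary
tame blocks.

In this article we treat semidihedral defect groups, with no assumption on the
block or on the Sylow subgroups. Here even the Morita equivalence classes were
not known. Erdmann's list of basic algebras \cite{Erd90} contains undetermined
scalars, as well as distinct algebras with the same decomposition matrix, and
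these ambiguities remain in Macgregor's refinement \cite{Mac22}. The
classification over a discrete valuation ring in \cite{EEKLS26} concerns
quaternion defect groups, and the proof of Donovan's Conjecture announced in
\cite{Ope26} gives finiteness of the number of Morita classes, but no list.

Let $P$ be semidihedral of order $2^n$, $n\geq4$. The Dade group of $P$ has a
unique non-trivial element of finite order. It is represented by a self-dual
endotrivial module $V$ of dimension $2^{n-1}+1$ \cite{CT00}. We call a block
Morita equivalent to $B$ via a bimodule with source $V$ a \emph{twist} of $B$.
As $V$ has order two, a twist is unique up to splendid Morita equivalence if it
exists. By \cite{KLS22}, the principal blocks with defect group $P$ form six
splendid Morita equivalence classes, no two of them Morita equivalent. They are
represented by the following groups, where $q$ is any odd prime power as
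indicated:
\[
\begin{array}{llll}
\textsf{(bb)}& P, &
\textsf{(ab)}& \PGL_2^*(q^2),\ \ 2(q^2-1)_2=2^n,\\
\textsf{(ba1)}& \SL_2^\pm(q),\ \ 4(q+1)_2=2^n,\qquad&
\textsf{(aa1)}& \PSL_3(q),\ \ 4(q+1)_2=2^n,\\
\textsf{(ba2)}& \SU_2^\pm(q),\ \ 4(q-1)_2=2^n,&
\textsf{(aa2)}& \PSU_3(q),\ \ 4(q-1)_2=2^n.
\end{array}
\]
The sign $\pm$ refers to matrices of determinant $\pm1$, and $\PGL_2^*(q^2)$ is
the group $\PSL_2(q^2).2$ with semidihedral Sylow $2$-subgroups. The
\emph{standard blocks} are these six principal blocks together with, for $n=4$,
a faithful block of maximal defect of $3.M_{10}$. Finally, let $B_{\mathbb M}$
be the block of the Monster with semidihedral defect groups of order $16$.

\begin{Theorem}\label{Main}
Let $k$ be an algebraically closed field of characteristic $2$, and let $P$ be
semidihedral of order $2^n$ with $n\geq4$.
\begin{enumerate}
\item[\rm(a)] Let $G$ be a finite group and let $B$ be a block of $kG$ with
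defect group $P$. Then either $B$ is splendidly Morita equivalent to a standard
block or is a twist of one, or else $n=4$ and $B$ is splendidly Morita equivalent
to $B_{\mathbb M}$ or is a twist of it.
\item[\rm(b)] Every standard block has a twist. The standard blocks, their twists
and $B_{\mathbb M}$ lie in pairwise distinct splendid Morita equivalence classes.
\end{enumerate}
In particular, there are exactly twelve classes if $n\geq5$.
\end{Theorem}

The one point which we leave open is whether $B_{\mathbb M}$ has a twist. Thus
there are fifteen or sixteen classes for $n=4$.

Let $\mathcal O$ be a complete discrete valuation ring of characteristic zero
with residue field $k$. Morita equivalences with endopermutation source lift from
$k$ to $\mathcal O$ \cite[Theorem~1.13]{KeL18}. We obtain:

\begin{Corollary}\label{Cor}
If $n\geq5$, then every block with defect group $P$ is Morita equivalent over
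$\mathcal O$ to exactly one of the six principal blocks above. It has a unique
simple module of height zero, and it is splendidly Morita equivalent to a
principal block if and only if this module has trivial source. For $n=4$ there
are exactly eight Morita equivalence classes, over $k$ and over $\mathcal O$.
\end{Corollary}

As in \cite{KL20a,KLS22}, we glue local equivalences to a stable equivalence and
then follow the simple modules. For a non-principal block there is no trivial
module to start from, and the Green correspondents of the simple modules are not
known for groups such as $E_8(q)$ or $HN$. Our substitute is duality. We show in
Section~\ref{sec:dual} that $k$ and $V$ are the only self-dual indecomposable
$kP$-modules of ``rank one''. Arguments of this kind identify all simple modules
of a block which is self-dual up to Galois conjugation
(Section~\ref{sec:real}). The reduction to such blocks uses the classification of
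finite simple groups. Its outline is that of \cite{CEKL11,Mac22}, but we have to
control the source of the bimodule at every step, including the
Bonnaf\'e--Rouquier equivalence (Section~\ref{sec:Lie}).

\section{Notation and quoted results}

Modules are finitely generated right modules, and $M(Q)$ is the Brauer
construction. We may and do assume that $k=\overline{\mathbb F}_2$. Our general
reference for blocks is \cite{Lin18}. We write $B\approx B'$ if the blocks $B$
and $B'$ are Morita equivalent via a bimodule whose source is an endopermutation
module of finite order in the Dade group. This is an equivalence relation. Such a
bimodule has a diagonal vertex, and preserves defect groups, fusion systems and
heights \cite[\S7]{Pui99}. For semidihedral defect groups its source is $k$ or
$V$. So Theorem~\ref{Main}(a) says that $B\approx B'$ with $B'$ standard or
$B'=B_{\mathbb M}$.

If $G'$ has a semidihedral Sylow $2$-subgroup $P$, then $B_0(kG')$ has a unique
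indecomposable module $\widetilde V$ with vertex $P$ and source $V$. It is
self-dual and endotrivial \cite{CMT13}.

Let $B$ have a defect group $P$ which is semidihedral, or dihedral of order at
least $8$. We fix a maximal $B$-Brauer pair $(P,e_P)$, and let $\cF$ be its
fusion system. Let $z$ be the central involution of $P$, and $B_z$ the
corresponding block of $C_G(z)$. If $\Aut_\cF(Q)$ is not a $2$-group, then $Q$
is a Klein four group or a quaternion group of order $8$, and
$\Out_\cF(Q)\cong\mathfrak S_3$. For semidihedral $P$, the \emph{type} of $B$ is
\textsf{(bb)}, \textsf{(ba)}, \textsf{(ab)} or \textsf{(aa)} according as this
happens for no $Q$, only for quaternion $Q$, only for Klein four $Q$, or for
both. The type determines $\cF$. The number $\ell(B)$ of simple modules is then
$1,2,2,3$ respectively, and $B$ has at most $2^{n-2}+4$ irreducible characters,
of heights $0$, $1$ or $n-2$ \cite{Ols75}.

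The next two lemmas collect what we need from Erdmann's classification
\cite{Erd90}; see also the tables in \cite{Mac22}. The first concerns the
algebras $D(2\mathcal A)$, $D(2\mathcal B)$, $SD(2\mathcal A)_2$,
$SD(2\mathcal B)_1$, $SD(3\mathcal B)_1$, $SD(3\mathcal D)$ and
$SD(3\mathcal A)_1$.

\begin{Lemma}\label{lem:Erdmann}
Let $A$ be the basic algebra of $B$. Assume one of the following:
\begin{enumerate}
\item[\rm(i)] $P$ is dihedral and $\ell(B)=2$, or $B$ has type {\sf(ab)};
\item[\rm(ii)] $B$ has the decomposition matrix of {\sf(aa1)};
\item[\rm(iii)] $B$ has the decomposition matrix of {\sf(aa2)}.
\end{enumerate}
Then the simple modules $S_i$ can be numbered so that $S_0$ is the only one of
height zero and the following holds. There are arrows $\beta\colon1\to0$ and
$\gamma\colon0\to1$ with $\beta\gamma=0$. The module $T:=e_1A/\beta A$ is
uniserial, of length $s$ say, with all composition factors $S_1$. The only
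further arrow at $1$, present if $s>1$, is a loop $\alpha$ with
$\alpha\beta=\gamma\alpha=0$ and $\alpha^s\in\soc A$. The stable
Auslander--Reiten quiver has exactly one tube of rank three. Its mouth consists
of $T,\Omega T,\Omega^2T$, with heads $S_1,S_0,S_1$. Moreover:

In case {\rm(i)}, either $s=1$, or $s=|P|/4$ and $\Omega T$ is uniserial with
factors $S_0,S_0,S_1$.

In case {\rm(ii)}, $s$ is even and $\Omega T$ is uniserial with factors
$S_0,S_2,S_0,S_1$.

In case {\rm(iii)}, $s=1$ and the remaining arrows are $\delta\colon0\to2$ and
$\eta\colon2\to0$. We have
$\delta\eta\delta=(\gamma\beta\delta\eta)^{r-1}\gamma\beta\delta$ and
$(\eta\gamma\beta\delta)^r\in\soc A$, where $r=|P|/4$. The module
$e_2A/\eta\gamma A$ is the only uniserial module with factors $S_2,S_0,S_2$.
\end{Lemma}

For dihedral $P$, both values of $s$ occur for principal blocks of groups
$\PGL_2(q)$. In type \textsf{(ab)} we have $s=1$ for $\PGL_2^*(q^2)$ and $s=4$
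for the standard block of $3.M_{10}$, and $s>1$ forces $n=4$ by \cite{Mac22}. For
$\PSL_3(q)$ we have $s=2$, with $S_1$ the non-periodic simple module of dimension
$q(q+1)$.

\begin{Lemma}\label{lem:matrices}
A block of type {\sf(aa)} has one of six decomposition matrices. Let $\chi$ be a
character of largest degree in it.
\begin{enumerate}
\item[\rm(a)] If $\chi$ has height zero, then the matrix is that of {\sf(aa1)},
or $\chi(1)$ is the sum of the other three degrees of height zero
\textup{(}matrix $3\mathcal H$\textup{)}.
\item[\rm(b)] If $\chi$ has height one, then the matrix is that of {\sf(aa2)}, or
any two characters of height zero with a common modular constituent have degrees
differing by the degree of the character of height $n-2$
\textup{(}matrix $3\mathcal C_{2,1}$\textup{)}.
\end{enumerate}
For the two remaining matrices, one of which belongs to $B_{\mathbb M}$, the
character $\chi$ has height $n-2$.
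\end{Lemma}

A stable equivalence of Morita type which is given by an indecomposable bimodule
and maps simple modules to simple modules is a Morita equivalence
\cite[Theorem~4.14.10]{Lin18}. To verify this condition we use the following
remark, which we call \emph{stripping}. Let $\Phi$ be a stable equivalence of
Morita type, and let $X$ be indecomposable and non-projective with simple socle
$S$. Suppose that $\Phi(X)$ has simple socle $\Phi(S)$. Then
$\Phi(X/S)\cong\Phi(X)/\Phi(S)$, because $\sHom(S,X)$ is one-dimensional and
$\Phi$ preserves cones. The same applies to heads and radicals.

\section{Self-dual modules for dihedral and semidihedral $2$-groups}
\label{sec:dual}

Let $P$ be semidihedral, or dihedral of order at least $8$, and let
$E=\langle t,z\rangle\leq P$ be a Klein four group. Let $\omega\in k$ be a
primitive cube root of unity, and set
\[
x:=(t-1)+\omega(z-1)\in kE .
\]
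Then $x^2=0$. For a $kE$-module $X$ put $H(X):=\{v\in X\mid vx=0\}/Xx$. We say
that a $kP$-module $W$ is \emph{quasi-self-dual} if $W^*$ is isomorphic to a
conjugate of $W$ under an automorphism of $k$ and an automorphism of $P$
stabilizing $E$. The following proof is in the spirit of the functorial
filtrations of \cite{Rin75,CB89}, but needs no classification of modules.

\begin{Proposition}\label{prop:key}
Let $W$ be an indecomposable quasi-self-dual $kP$-module with $\dim H(W)=1$. Then
$W\cong k$, or $P$ is semidihedral and $W\cong V$.
\end{Proposition}

\begin{proof}
The indecomposable $kE$-modules of odd dimension are the $\Omega^mk$. Hence
$W{\downarrow}_E=\Omega^mk\oplus Y$ with $H(Y)=0$, and $m=0$ by duality. Call a
homomorphism between two $kP$-modules with such restrictions \emph{regular} if it
is non-zero on $H$. This means that its component $k\to k$ over $E$ is non-zero.
So regularity is preserved by duality and by the conjugations above.

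Let $U$ be $k$ or $V$. A regular map between $U$ and $W$ in one direction yields
one in the other. Their composite is a non-nilpotent endomorphism of $U$, so that
$W\cong U$. It therefore suffices to find one regular map.

Choose $u$ with $P=\langle t,u\rangle$, an involution if $P$ is dihedral, and put
$a:=u-1$. Since $z$ lies in the Frattini subgroup, $x$ and $a$ generate
$\rad kP$, both as a left and as a right ideal. Let $v$ represent the generator
of $H(W)$. If $v\notin\rad W=Wx+Wa$, then there is a regular map $W\to k$.
Otherwise we may assume that $v=wa$ for some $w\in W$. If $P$ is dihedral, then
$va=0=vx$, so $v$ gives a regular map $k\to W$.

Let $P$ be semidihedral, and put $F:=kP/axkP$. As $wax=0$, there is a map
$F\to W$ with $1\mapsto w$. It sends $a$ to $v$, so it is non-zero on $H$. It
remains to show that $F\cong V$. The right annihilator of $x$ is $I:=xkP$, and
the common right annihilator of $x$ and $a$ is $\soc kP$. Left multiplication by
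$a$ therefore gives an exact sequence
\[
0\longrightarrow k\longrightarrow I\longrightarrow\Omega F\longrightarrow0 .
\]
Now $I=(xkE){\uparrow}^P$, and $xkE$ is two-dimensional and free over
$\langle z\rangle$. By the Mackey formula, $I{\downarrow}_E$ is the sum of a free
module, of $xkE$, and of the analogous module for $\omega^2$. The last two are
not isomorphic, and $k$ maps onto both of their socles. Hence
$\Omega F{\downarrow}_E$ is stably isomorphic to $\Omega k$, and
$F{\downarrow}_E\cong k\oplus(\text{free})$. Every elementary abelian subgroup of
$P$ is conjugate into $E$. Thus $F$ is an indecomposable endotrivial module of
finite order and of dimension $|P|/2+1$, that is, $F\cong V$.
\end{proof}

\section{Stable equivalences and central extensions}

Let $B$ be a block of $kG$ with $P$ and $\cF$ as in Section~2. Let $G'$ have Sylow
$2$-subgroup $P$ and fusion system $\cF$, and put $B':=B_0(kG')$. For $Q\leq P$
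let $f_Q$ be the block of $C_G(Q)\times C_{G'}(Q)$ given by the chosen Brauer
pairs, and let $N_Q$ be the stabilizer of $(\Delta Q,f_Q)$ in $G\times G'$.

Recall that the summands of a $2$-permutation bimodule $M$ with maximal Brauer
pair $(\Delta Q,f_Q)$ correspond to the projective summands of $M(\Delta Q)f_Q$
as a module for $N_Q/\Delta Q$. Since $\Aut(P)$ is a $2$-group, there is a unique
indecomposable trivial source $(B,B')$-bimodule $M(B,B')$ with maximal Brauer
pair $(\Delta P,f_P)$. The same uniqueness holds with source $V$ in place of $k$.

\begin{Lemma}\label{lem:glue}
Assume that $B$ has type {\sf(ab)} or {\sf(aa)}, or that $P$ is dihedral and
$\ell(B)=2$. If $M(B_z,B'_z)$ induces a Morita equivalence, then $M:=M(B,B')$
induces a stable equivalence of Morita type.
\end{Lemma}

\begin{proof}
We first show that $M_z:=M(\Delta\langle z\rangle)f_{\langle z\rangle}$ equals
$M(B_z,B'_z)$. A vertex of an indecomposable summand of $M_z$ is the graph of a
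morphism in $\cF$ fixing $z$. After conjugation in $C:=C_G(z)\times C_{G'}(z)$,
the summand has maximal Brauer pair $(\Delta Q,f_Q)$ with $z\in Q$. Then
$M(\Delta Q)f_Q$ has a projective summand over $(N_Q\cap C)/\Delta Q$. If
$\Aut_\cF(Q)$ fixes $z$, then $N_Q\leq C$. Since $M$ is indecomposable, this
forces $Q=P$, and there is just one such summand.

Otherwise $Q$ is a Klein four group with $\Aut_\cF(Q)\cong\mathfrak S_3$. The
block $f_Q$ of $(C_G(Q)\times C_{G'}(Q))/\Delta Q$ has the central defect group
$(Q\times Q)/\Delta Q$. By \cite{KP90}, the block $f_Q$ of $N_Q/\Delta Q$ is
Morita equivalent to $k\mathfrak S_4$, with $N_Q\cap C$ corresponding to a Sylow
$2$-subgroup. This equivalence is splendid, as the Dade group of $C_2$ is
trivial. The module $M(\Delta Q)f_Q$ is projective over $O_2(\mathfrak S_4)$ and
has no projective summand. So its summands have vertices generated by
transpositions, and it is a sum of copies of
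$k_{\mathfrak S_3}{\uparrow}^{\mathfrak S_4}$. That module has dimension $4$, and
so has no projective summand over a Sylow $2$-subgroup. Hence this case does not
occur.

If $P$ is dihedral, there is a second $\cF$-class of involutions, represented by
$u$ say. Then $R:=C_P(u)$ is a Klein four group, and the two blocks attached to
$u$ have source algebra $kR$. The bimodule
$M(\Delta\langle u\rangle)f_{\langle u\rangle}$ has no summand with vertex
$\Delta\langle u\rangle$. It has only one with vertex $\Delta R$, because
$M(\Delta R)f_R=M_z(\Delta R)f_R$ is a Morita bimodule. So it corresponds to the
$(kR,kR)$-bimodule $kR$, and induces a Morita equivalence.

Splendid Morita equivalences pass to centralizers. Thus $M(\Delta Q)f_Q$ is a
Morita bimodule for all $Q\neq1$, and the assertion follows from
\cite[Theorem~9.8.2]{Lin18}.
\end{proof}

The next lemma is of the kind proved in \cite{Pui01,KL20b}. We include a proof in
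the form we need.

\begin{Lemma}\label{lem:lift}
Assume that $B$ has type {\sf(ba)} and that $Z:=\langle z\rangle$ is central in
$G$ and in $G'$. Use bars for quotients by $Z$. If $M(\bar B,\bar B')$ induces a
Morita equivalence, then so does $M:=M(B,B')$.
\end{Lemma}

\begin{proof}
By \cite[Lemma~10.2.11]{Rou98} it suffices to show that $\bar M:=M/M(z-1)$ equals
$M(\bar B,\bar B')$. View $M$ as a module for $\Gamma:=(G\times G')/\Delta Z$. It
is free over the central subgroup $Z_0:=(Z\times Z)/\Delta Z$. For a $2$-subgroup
$Y\leq\Gamma/Z_0$, the natural map
\[
\bigoplus_X M(X)/M(X)(z-1)\longrightarrow\bar M(Y)
\]
is an isomorphism, where $X$ runs over the complements of $Z_0$ in the preimage
of $Y$. Indeed, this is clear for $Z_0$-free permutation modules. So $\bar M(Y)$
is a sum of modules induced from the groups $N_\Gamma(X)/Z_0$, and only
conjugates $X$ of the groups $\Delta Q/\Delta Z$ contribute.

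The module $M(X)/M(X)(z-1)$ is projective indecomposable over $N_\Gamma(X)/XZ_0$
if $Q=P$. If $Q<P$ it has no projective summand, since such a summand would lift
to the $Z_0$-free module $M(X)$. We claim that induction preserves these
properties. We may pass to the stabilizers of $f_Q$. If $\Aut_\cF(Q)$ is a
$2$-group, then we induce from a subnormal subgroup of $2$-power index, and
Green's theorem applies. Otherwise $Q$ is quaternion of order $8$, and $f_Q$ has
defect zero modulo $Z\times Z$. After removing this matrix factor, we are
inducing a sum of trivial modules from $\mathfrak S_3$ to $\mathfrak S_4$, and
no projective summand arises. Hence $\bar M$ is indecomposable with vertex
$\Delta\bar P$.
\end{proof}

\section{Quasi-real blocks}\label{sec:real}

We call $B$ \emph{quasi-real} if the dual block $B^{\mathrm{op}}$ is splendidly
Morita equivalent to a Galois conjugate of $B$. Then $\mathrm{mod}\text{-}B$ has
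an exact semilinear duality $\mathbb D$. It preserves vertices, and it dualizes
sources up to an automorphism of $k$ and an automorphism of $P$ preserving $\cF$.
In the situation of Lemma~\ref{lem:Erdmann}, $\mathbb D$ fixes $S_0$ and the tube
of rank three. Hence it fixes $T$ and every simple module. Throughout this section
we assume:

\begin{enumerate}
\item[$(*)$] $B$ is quasi-real and as in Lemma~\ref{lem:Erdmann}. The group $G'$
is one of $\PGL_2(q)$, $\PGL_2^*(q^2)$, $\PSL_3(q)$, $\PSU_3(q)$, with Sylow
$2$-subgroup $P$ and fusion system $\cF$. The blocks $B_z$ and $B'_z$ are
splendidly Morita equivalent, where $B':=B_0(kG')$.
\end{enumerate}

We may assume that the local equivalence is given by $M(B_z,B'_z)$. If $P$ is
dihedral this is automatic, as both source algebras are $kP$. If $P$ is
semidihedral, all its automorphisms preserve $\cF$, and we adjust the
identification of the defect groups. We use primes for objects attached to $B'$,
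and put
\[
\rho(X):=\sum_{j=0}^2\dim\sHom(\Omega^jT,X).
\]
Note that $\rho(S_0)=1$.

\begin{Lemma}\label{lem:normal}
There is a stable equivalence of Morita type $\Phi$ from $B$ to $B'$ with
$\Phi(S_0)=k$ and $\Phi(T)=T'$. It is induced by an indecomposable bimodule with
vertex $\Delta P$, whose source is $k$ if $P$ is dihedral, and $k$ or $V$
otherwise. If $X\not\cong S_0$ is indecomposable with $\mathbb DX\cong X$ and
$\rho(X)=1$, then $P$ is semidihedral and $\Phi(X)=\widetilde V$.
\end{Lemma}

\begin{proof}
Choose $E$ with $\Aut_\cF(E)\cong\mathfrak S_3$, so that
$B_0(kN_{G'}(E))\cong k\mathfrak S_4$, and let $Y:=kE/xkE$. The module
$Y{\uparrow}^{\mathfrak S_4}$ is the sum of three indecomposable modules which
are permuted cyclically by $\Omega$. Since $Y$ is projective over every proper
subgroup of $E$, the $B'$-component of $Y{\uparrow}^{G'}$ is stably the sum of
their Green correspondents. These form one layer of the tube of rank three, of
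quasi-length $m$ say. By Frobenius reciprocity and additivity along almost split
sequences, $1=\dim\sHom(Y{\uparrow}^{G'},k)=m\rho'(k)$. So $m=1$, and for every
$B'$-module $U$ we have
\begin{equation}\label{eq:rank}
\rho'(U)=\dim\sHom_{kE}(Y,U)=\dim H(U).
\end{equation}

Let $\Phi_0$ be the stable equivalence of Lemma~\ref{lem:glue}. It preserves the
mouth of the tube of rank three, and therefore $\rho$. Let $X$ be indecomposable
with $\mathbb DX\cong X$ and $\rho(X)=1$. By \eqref{eq:rank},
$\Phi_0(X){\downarrow}_P$ has an indecomposable summand $W$ with $\dim H(W)=1$.
As $\dim W$ is odd, $W$ is a source of $\Phi_0(X)$, and hence of $X$. So $W$ is
quasi-self-dual, and Proposition~\ref{prop:key} shows that $\Phi_0(X)$ is $k$ or
$\widetilde V$.

Put $\Phi:=\Phi_0$ if $\Phi_0(S_0)=k$, and $\Phi:=\widetilde V\otimes_k\Phi_0(-)$
otherwise. It remains to note that $\Omega T$ is the only module at the mouth of
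the tube with a non-zero map to $S_0$. Hence $\Phi(T)=T'$.
\end{proof}

\begin{Proposition}\label{prop:two}
Assume $(*)$ with $\ell(B)=2$.
\begin{enumerate}
\item[\rm(a)] If $P$ is dihedral and $q$ is chosen so that $s'=s$, then $M(B,B')$
induces a Morita equivalence.
\item[\rm(b)] If $P$ is semidihedral, then $B\approx B''$ for a standard block
$B''$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(a) If $s=1$, then $\Phi(S_1)=\Phi(T)=S'_1$. Otherwise we strip the head of
$\Omega T$ twice, and again obtain $\Phi(S_1)=S_1'$.

(b) Let $B''$ be the standard block of type \textsf{(ab)} with the same value of
$s$. It satisfies $(*)$ as well. Indeed, the two faithful blocks of maximal
defect of $3.M_{10}$ are both dual and Galois conjugate to each other, and the
centralizer of $z$ is $C_3\times P$. Compose $\Phi$ with the inverse of the
corresponding equivalence for $B''$, and argue as in (a).
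\end{proof}

\begin{Proposition}\label{prop:three}
Assume $(*)$ with $\ell(B)=3$, and assume that $B$ and $B'$ have the same
decomposition matrix. Then $B\approx B'$.
\end{Proposition}

\begin{proof}
\textbf{Claim 1.} \emph{The duality $\Phi\mathbb D\Phi^{-1}$ of the stable
category of $B'$ fixes the simple modules.}

For $\varphi\in\Aut(P)$ let $\Theta_\varphi$ be the bimodule $M(B',B')$ formed by
identifying the two copies of $P$ via $\varphi$. It induces a Morita
self-equivalence by \cite[Theorem~1.1]{KLS22}. Transport the bimodule of $\Phi$
by $\mathbb D$ on one side, and on the other by the $k$-dual composed with the
matching Galois conjugation. The result has a twisted diagonal vertex and the same
source. By uniqueness it is the bimodule of $\Phi$ followed by some
$\Theta_\varphi$. So $\Phi\mathbb D\Phi^{-1}$ comes from an exact duality of
$\mathrm{mod}\text{-}B'$. It fixes $k$ and $T'$, and Claim~1 follows.

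We now define a uniserial $B$-module $F$, and a module $X_0$ which is both a
submodule and a quotient of $F$.
\begin{itemize}
\item In case \textsf{(aa1)}, let $F:=T$, and let $X_0$ be its submodule of
length $s/2$.
\item In case \textsf{(aa2)}, let $F:=e_2A/\eta\gamma A$ and $X_0:=S_2$.
\end{itemize}
In both cases $\mathbb DF\cong F$ and $\Phi(F)=F'$. In the second case this holds
because $T=S_1$ gives $\rho(F)=\dim\mathrm{Ext}^1(S_1,F)=1$, so that
$\Phi(F)=\widetilde V=F'$ by Lemma~\ref{lem:normal}, applied to $B$ and to $B'$.

Put $X:=\Phi(X_0)$, which is indecomposable and non-projective. Let
$f\colon X\to F'$ and $g\colon F'\to X$ represent the images of the inclusion
and of the projection. Let $S$ be the socle of $F'$, which is also its head.

\textbf{Claim 2.} \emph{We have $g(\soc F')=0$ if and only if
$g(F')\not\subseteq\rad X$.}

The sequence
\[
\sHom(S,X)\xrightarrow{\ f\ }\sHom(S,F')\xrightarrow{\ g\ }\sHom(S,X)
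\]
is exact. In case \textsf{(aa1)} it comes from a triangle. In case \textsf{(aa2)}
we use the filtration $X_0,S_0,X_0$ of $F$ and the fact that $\sHom(S,k)=0$. Thus
$g(\soc F')=0$ if and only if $S\to F'$ factors through $f$. The duality of
Claim~1 interchanges $f$ and $g$, up to isomorphisms. So this holds if and only
if $F'\to S$ factors through $g$. Claim~2 follows.

\textbf{Claim 3.} \emph{If $g(F')\subseteq\rad X$, then $g(\soc F')=0$.}

We work in the basic algebra of $B'$, whose socle annihilates $X$. Let $v$ be the
image under $g$ of the standard generator of $F'$. In case \textsf{(aa1)} we have
$s'=2$ and $v\in X\gamma+X\alpha$. So $g(\soc F')$ is spanned by
$v\alpha\in X\gamma\alpha+X\alpha^2=0$. In case \textsf{(aa2)} we have
$v\in X\delta$. Since $\Hom(X,k)=\sHom(S_2,S_0)=0$, we also have
$Xe_0=X\beta+X\eta$. So $g(\soc F')$ is spanned by
$v\eta\delta\in X\beta\,\delta\eta\delta+X\eta\,\delta\eta\delta$, which is zero
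by Lemma~\ref{lem:Erdmann}. This proves Claim~3.

Claims 2 and 3 show that $g(\soc F')=0$ and $g(F')\not\subseteq\rad X$. In case
\textsf{(aa2)}, $X$ has no trivial submodule. So in both cases $g(F')\cong S$ is
a direct summand of $X$, and $X\cong S$.

In case \textsf{(aa2)} this says that $\Phi(S_2)=S_2'$, and we are done because
$S_1=T$. In case \textsf{(aa1)} it says that $\Phi(X_0)=S_1'$, so the stable
endomorphism ring of $X_0$ is $k$. An endomorphism of $X_0$ which factors through
$e_1A$ has image in $X_0\alpha^{s/2}=0$. Hence $s/2=1$ and $\Phi(S_1)=S_1'$.
Stripping the socle of $\Omega T$ twice and its head once now gives
$\Phi(S_2)=S'_2$.
\end{proof}

\section{Groups of Lie type in odd characteristic}\label{sec:Lie}

We use the notation of \cite{CE04}. For a semisimple element $s\in\bG^{*F}$ of
odd order, $e_s^{\bG}$ is the sum of the blocks in $\cE_2(\bG^F,s)$. We abbreviate
$C_{\bG^*}(s)$ to $C(s)$. The use of a representation sphere in the next proof
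goes back to \cite{BY07}.

\begin{Lemma}\label{lem:BR}
Let $\bG$ be connected reductive in odd characteristic. Let a $2$-group $P$ act
on $\bG$ by algebraic automorphisms commuting with $F$, and put
$\Gamma:=\bG^F\rtimes P$. Let $\bL\bU$ be a parabolic subgroup with $F$-stable
Levi complement $\bL$, and let $s\in\bL^{*F}$ have odd order, with
$C(s)^\circ C(s)^F\leq\bL^*$. Assume that $\Lambda\leq\Gamma$ normalizes $\bL$,
$\bU$ and $e_s^\bL$, and that $\Lambda\bG^F=\Gamma$ and $\Lambda\cap\bG^F=\bL^F$.
Let $Y\leq\Lambda$ be a normal $2$-subgroup of $\Gamma$ centralizing $\bG$. Then
for each block $B$ of $k[\Gamma/Y]e_s^\bG$ there is a block $B_1$ of
$k[\Lambda/Y]$ with $B\approx B_1$.
\end{Lemma}

\begin{proof}
The group $\mathcal D:=(\bG^F\times\bL^F)\Delta\Lambda$ acts on the
Deligne--Lusztig variety $\mathbf Y_\bU$. Let $C$ be Rickard's complex of
$2$-permutation $k\mathcal D$-modules for this variety \cite{Ric94}, cut by
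$e_s^\bL$. It has a single non-zero cohomology module $M$, which induces a Morita
equivalence between $k\bG^Fe_s^\bG$ and $k\bL^Fe_s^\bL$; see \cite{BR03} and
\cite[Theorem~10.1]{CE04}. By \cite[Theorem~3.4]{Mar96},
$M{\uparrow}^{\Gamma\times\Lambda}$ induces a Morita equivalence between
$k\Gamma e_s^\bG$ and $k\Lambda e_s^\bL$.

Let $\Sigma$ be a Sylow $2$-subgroup of $\mathcal D$. It acts through $\Lambda$
on $\mathrm{Lie}(\bU)/\mathrm{Lie}(\bU\cap F\bU)$. Let $W$ be a complex
representation lifting this module. If $R\leq\Sigma$ has a fixed point on
$\mathbf Y_\bU$, then $R$ is conjugate to $\Delta R_1$, where $R_1$ is its image
in $\Lambda$. The fixed points of $\Delta R_1$ form a Deligne--Lusztig variety for
$C_\bG(R_1)$, of dimension $\dim W^R$ \cite[\S3.A]{BDR17}. The series occurring
in $\Br_{R_1}(e_s^\bL)$ again have their connected centralizer in the dual Levi
subgroup \cite[Proposition~4.11 and Theorem~4.14]{BDR17}. So $C(R)$ has
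cohomology only in degree $\dim W^R$ by \cite[Theorem~11.7]{BR03}.

Let $\Xi$ be the reduced cellular cochain complex of the representation sphere of
$W$. The cohomology of $\Xi(R)$ is $k$, in degree $2\dim W^R$. Therefore all
Brauer constructions of the complexes $C\otimes C^*$ and
$C\otimes C\otimes\Xi^*$ of permutation $k\Sigma$-modules have cohomology only in
degree zero. Such a complex is homotopy equivalent to a permutation module.
Indeed, after removing contractible summands, a summand with vertex $R$ in the
highest or lowest term produces cohomology of the Brauer construction at $R$ in
that degree. Thus $M\otimes M^*$ and $M\otimes M$ are permutation
$k\Sigma$-modules. The sources of the summands of $M$, and so of
$M{\uparrow}^{\Gamma\times\Lambda}$, are therefore endopermutation modules of
order at most two.

Finally, $\Delta Y$ is normal in $\mathcal D$ and acts trivially on $M$. So the
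equivalence passes to the quotients by $Y$, with the same sources.
\end{proof}

For the rest of this section, $\bH$ is simple and simply connected in odd
characteristic, $L$ is a quasi-simple central quotient of $\bH^F$, and $b$ is a
block of $L$ lying in $\cE_2(\bH^F,s)$. We call $b$ \emph{rigid} if no proper
Levi subgroup of $\bH^*$ contains $C(s)^\circ C(s)^F$. In this case $s$ is
quasi-isolated. For a finite group $G$ put
\[
m(G):=|G:O_{2'}(Z(G))|.
\]

\begin{Proposition}\label{prop:rigid}
Let $L\trianglelefteq G=LP$ with $P$ a $2$-group, and let $b$ be $G$-stable and
not rigid. Then $kGb\approx B_1$ for a block $B_1$ of a group $G_1$ with
$m(G_1)<m(G)$.
\end{Proposition}

\begin{proof}
We first make the action of $P$ algebraic. Write $F=\sigma^f\gamma$, where
$\gamma$ is a graph automorphism, possibly trivial, and $\sigma$ is the Frobenius
map over the prime field, or the special isogeny for $G_2$ in characteristic $3$.
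On $\bG:=\bH^f$ let $\tau(x_1,\dots,x_f):=(x_2,\dots,x_f,\gamma x_1)$. Then
$\bG^{\sigma\tau}\cong\bH^F$, and $\sigma$ acts on this group as $\tau^{-1}$. So
$\Aut(\bH^F)$ lifts to a group of algebraic automorphisms of $\bG$ commuting with
$\sigma\tau$, which we call $F$ from now on. The kernel of
$\Gamma:=\bG^F\rtimes P\to G$ centralizes $\bG$. It has the form $Y\times Z_1$,
with $Y$ a $2$-group and $Z_1\leq Z(\bG^F)$ of odd order.

Let $\bL_1^*$ be the smallest Levi subgroup containing $C(s)^\circ C(s)^F$. The
pair $(\bL_1,e_s^{\bL_1})$ is determined by $b$ up to $\bG^F$-conjugacy, and its
stabilizer in $\bG^F$ is $\bL_1^F$. So its stabilizer $\Lambda_1$ in $\Gamma$
satisfies $\Lambda_1/\bL_1^F\cong P$. We claim that $\Lambda_1$ centralizes a
non-trivial subtorus of $Z(\bL_1)$.

Suppose first that the stabilizer in $\Lambda_1$ of a simple factor of $\bG$
induces inner automorphisms on that factor. On the corresponding factor of
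$Z(\bL_1)^\circ$ it then acts through a subquotient of $C(s)/C(s)^\circ$. This
group has odd order, so the action is trivial, and the claim follows.

Otherwise $\bH$ has type $A$, $D$ or $E_6$. As $s$ has odd order and is not
isolated, $C(s)^\circ$ is a Levi subgroup. Let $d$ be the order of
$A:=(C(s)/C(s)^\circ)^F$. The sum of the $A$-translates of a root of $\bL_1^*$
lies in the root lattice of $C(s)^\circ$, so $s^d$ is central in $\bL_1^*$. It
defines a $\Lambda_1$-invariant character of odd order of the cocharacter lattice
of $\bL_1/[\bL_1,\bL_1]$. If the claim fails, then the sum over $P$ vanishes on
this lattice, and so $s^d=1$. We show that this makes $b$ rigid. In type $A$ we
have $\bL_1^*=C(s^d)^\circ$. In type $D$ we have $d=1$. In type $E_6$, either
$d=1$, or $s$ has order three and a disconnected centralizer, of type $A_2^3.3$
or $D_4T_2.3$. In all cases $\bL_1=\bG$, a contradiction.

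Let $\mathbf S$ be the largest subtorus of $Z(\bL_1)$ centralized by $\Lambda_1$.
Put $\bL:=C_\bG(\mathbf S)\neq\bG$ and $\Lambda:=\bL^F\Lambda_1$. A generic
cocharacter of $\mathbf S$ defines a $\Lambda$-stable parabolic subgroup
$\bL\bU$. Now apply Lemma~\ref{lem:BR}, and take $G_1:=\Lambda/YZ_1$.
\end{proof}

As usual, $\eps=+$ refers to linear and untwisted groups, and $\eps=-$ to unitary
and twisted ones.

\begin{Lemma}\label{lem:list}
Let $b$ be rigid and non-principal, and assume that $L$ is not a Ree group.
Assume that a defect group $D$ of $b$ is non-central and is isomorphic to a
normal subgroup of a semidihedral group. Then one of the following holds.
\begin{enumerate}
\item[\rm(1)] $\bH^F=\SL^\eps_{2d}(q)$ with $d$ odd, and a preimage of $s$ in
$\GL_{2d}^\eps(q)$ has centralizer $\GL_2^\eps(q^d)$.
\item[\rm(2)] $\bH^F=E_7(q)$, and $b$ is a unipotent block attached to a cuspidal
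character $E_6^\eps[\theta^{\pm1}]$.
\item[\rm(3)] $\bH^F$ is $\SL_{3d}^\eps(q)$ with $d$ odd, $G_2(q)$,
$E_6^\eps(q)$ or $E_8(q)$. Respectively, $C(s)^{\circ F}$ has type
$A_2^\eps(q^d)$, $A_2^\eps(q)$, $A_2^\eps(q^3)$ or $A_2^\eps(q)E_6^\eps(q)$, and
in the last case $b$ is attached to $E_6^\eps[\theta^{\pm1}]$. Moreover
$q\equiv-\eps\pmod4$.
\end{enumerate}
In {\rm(1)} and {\rm(2)}, $b$ is not nilpotent, and $D$ is dihedral, or
quaternion with $Z(D)\leq Z(L)$. In {\rm(3)}, $D$ is semidihedral.
\end{Lemma}

\begin{proof}
In types $B$, $C$ and $D$ we have $s=1$, and the only unipotent $2$-block is the
principal one \cite[Theorem~21.14]{CE04}, \cite{Eng00}. In type $A$, rigidity
means that the eigenvalues of a preimage of $s$ form one orbit under a group of
rational scalars of odd order. So its centralizer is $\GL_a^\eps(q^d)^j$ with
$dj$ odd. By \cite{Bro86}, $D$ is a central quotient of a Sylow $2$-subgroup of
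the intersection of this group with $\bH^F$. The assumption on $D$ forces $j=1$
and $a\in\{2,3\}$. For exceptional types, the list is read off from the
determination of the unipotent $2$-blocks in \cite{Eng00} and of the other
quasi-isolated $2$-blocks in \cite{HS92,KM13}; compare \cite{Mac22}.
\end{proof}

\begin{Lemma}\label{lem:twoLie}
In cases {\rm(1)} and {\rm(2)} assume that $O_2(L)=1$, and let $G$ contain $L$
with index two and stabilize $b$. Then $kGb$ is quasi-real.
\end{Lemma}

\begin{proof}
In case (2), the characters $E_6^\eps[\theta^{\pm1}]$ have values in
$\mathbb Q(\sqrt{-3})$. On this field the Frobenius automorphism at $2$ is
complex conjugation. So the dual of $b$ is a Galois conjugate of $b$.

In case (1), the transpose-inverse map dualizes all characters of
$\GL^\eps_{2d}(q)$. Hence some $\varphi\in\Out(L)$ maps $b$ to its dual. It
normalizes the stabilizer $H$ of $b$ in $\Out(L)$, and $\varphi^2\in H$. The Sylow
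$2$-subgroups of $\Out(L)$ are abelian, as $d$ is odd. So we can choose $\varphi$
in its $H$-coset to centralize the image of $G$. Since $|Z(L)|$ is odd, $\varphi$
then extends to an automorphism of $G$.
\end{proof}

\begin{Lemma}\label{lem:threeLie}
In case {\rm(3)}, the block $b$ is quasi-real. If $\eps=+$, then $b$ and $b_z$
have the decomposition matrices of {\sf(aa1)} and {\sf(ba1)}, provided that
$b_z$ is Morita equivalent to a standard block. If $\eps=-$, the same holds with
{\sf(aa2)} and {\sf(ba2)}.
\end{Lemma}

\begin{proof}
Embed $\bH$ regularly in a group $\bG$ with connected center, the general linear
group in type $A$. As $|Z(\bH)|$ is odd, $\bG^F$ is the direct product of a
central $2$-group, which we ignore, and a group containing $\bH^F$ with odd
index. By Lemma~\ref{lem:odd}(a) below we may replace $b$ by a block of this
group, and $s$ by a preimage of odd order.

The block is quasi-real. In type $A$ we use the transpose-inverse map. In the
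other types $s^3$ is central, so the series of $s^{-1}$ and $s^2$ differ by a
linear character, and we argue as in Lemma~\ref{lem:twoLie}.

Write $A_2^\eps(Q)$ for the factor of type $A_2$, so that $(Q+\eps)_2=2^{n-2}$.
For an $F$-stable maximal torus of this factor, let $\bK$ be dual to its
centralizer in $\bG^*$. Then $\bK$ is a torus or has type $E_6$. Let
$\lambda\in\cE(\bK^F,s)$ be the linear character, or a character with label
$E_6^\eps[\theta^{\pm1}]$, respectively. It has central defect. In type $E_8$
there are two Galois conjugate blocks $b$, which we treat together. The
constituents of the $R_\bK^\bG(\lambda)$ are the characters
$\chi_1,\chi_2,\chi_3$ of $b$ in $\cE(\bG^F,s)$. Their degrees are in the ratio
$1:Q(Q+\eps):Q^3$.

Consider the characters in $\cE(\bG^F,st)$, for $2$-elements $t$ of
$A_2^\eps(Q)$, which have the same label on the factor $E_6$. They are linear
combinations of the $R_\bK^\bG(\lambda\xi)$ with $\xi$ linear of $2$-power order.
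On $2$-regular elements $R_\bK^\bG(\lambda\xi)$ agrees with
$R_\bK^\bG(\lambda)$, so these characters lie in $b$. By Jordan decomposition
there are $2^{n-2}+4$ of them in each block, with degrees proportional to those
of $B_0(\SL_3^\eps(Q))$. So they exhaust $b$. The four degrees of height zero are
distinct, and hence $b$ has type \textsf{(aa)}.

If $\eps=+$, then Lemma~\ref{lem:matrices}(a) gives the matrix of
\textsf{(aa1)}. If $\eps=-$, the largest degree $(Q^3+1)\chi_1(1)$ has height
one. In this case $\chi_1+\chi_3$ is Harish-Chandra induced from a character in a
block whose defect groups have order $(Q^2-1)_2=2^{n-1}$; that block is Morita
equivalent to the block of some $\lambda$ by \cite{BR03}. If $\chi_1$ and
$\chi_3$ had no common modular constituent, the induced lattice would split. Then
$\chi_1$ would be afforded by a lattice with vertex smaller than $D$, although it
has height zero. Since $Q^3-1\neq Q(Q-1)$, Lemma~\ref{lem:matrices}(b) gives the
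matrix of \textsf{(aa2)}.

Now take the torus of order $(Q-\eps)^2$. Then $O_2(Z(\bK^F))$ is a Klein four
group $E$, and the three pairs of roots of $A_2$ give its three non-trivial
characters. Let $1\neq z\in E$ and $\bC:=C_\bG(z)$. In $C_{\bC^*}(s)$, the factor
$A_2^\eps(Q)$ is replaced by $A_1(Q)$. So
$R_\bK^\bC(\lambda)=\pm(\psi_2+\eps\psi_1)$, with $\psi_1,\psi_2$ irreducible and
$\psi_2(1)=Q\psi_1(1)$. If $\xi(z)\neq1$, then $\psi:=\pm R_\bK^\bC(\lambda\xi)$
is irreducible, and $\psi=\psi_2+\eps\psi_1$ on $2$-regular elements. Thus
$\psi,\psi_1,\psi_2$ lie in one block $c$.

Lusztig restriction commutes with the generalized decomposition map at $z$
\cite[Theorem~21.4]{CE04}. So $(z,c)$ is a $b$-Brauer element by Brauer's second
main theorem, and $c=b_z$. The characters $\psi_1,\psi_2$ have height zero, and
$\psi$ has height $n-2$. On $2$-regular elements, the character of height $n-2$
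is a sum of two characters of height zero in \textsf{(ba1)}, and not a
difference. In \textsf{(ba2)} the opposite holds. The assertion follows.
\end{proof}

\section{Proof of Theorem~\ref{Main}{\rm(b)}}

Let $B$ be a standard block of $G$, so that $P$ is a Sylow $2$-subgroup of $G$.
By \cite{Maz03} there is a group $N_0\rtimes P$, with $|N_0|$ odd, and a module
$W_0$ with source $V$ which is simple over $N_0$. Form the twisted wreath product
$\widetilde G:=N\rtimes G$, where $N:=N_0^{|G:P|}$. Inflate $W_0$ to
$N\rtimes P$, and let $W$ be the tensor induced $k\widetilde G$-module. It is
simple over $N$. Hence $\End_k(W)\otimes B$ is a block of $k\widetilde G$, Morita
equivalent to $B$ via a bimodule whose source is the cap of $W{\downarrow}_P$.

The module $V$ is $G$-stable, because $\widetilde V$ is endotrivial. By the
Mackey formula, the class of $W{\downarrow}_P$ is the image of the class of $V$
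under the action of the $P$-set $G/P$ on the Dade group. The Burnside ring of $P$
acts on the torsion subgroup $\mathbb Z/2$ through a ring homomorphism to
$\mathbb F_2$, and the only such homomorphism is cardinality modulo $2$. As
$|G:P|$ is odd, the cap of $W{\downarrow}_P$ is $V$. So $B$ has a twist.

The standard blocks and $B_{\mathbb M}$ have pairwise distinct decomposition
matrices, by \cite{KLS22} and Section~2. Each standard block has a unique simple
module of height zero. Its source is $k$ or $V$: this is clear for principal
blocks, and follows from Lemma~\ref{lem:normal} for $3.M_{10}$. Twisting
interchanges these two possibilities, whereas splendid Morita equivalences
preserve them. \qed

\section{Proof of Theorem~\ref{Main}}

We need two facts from Clifford theory. The method of the first is that of
\cite{Sal07}.

\begin{Lemma}\label{lem:torsion}
Let a $2$-group $Q$ act on a finite group $N$, and let $c$ be a $Q$-stable block
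of defect zero with $\Br_Q(c)\neq0$. Then the Dade $Q$-algebra $kNc$ has finite
order in the Dade group.
\end{Lemma}

\begin{proof}
By \cite[\S13]{CT05} it suffices to show that its deflation-restriction to each
Klein four section $R_1/R$ is trivial. This is the algebra $kC_N(R)\Br_R(c)$,
which is a block of defect zero of $C_N(R)$. The block of $C_N(R)\rtimes R_1/R$
covering it is nilpotent with defect group $R_1/R$. Its simple module has trivial
source by \cite[Theorem~1.1]{CEKL11}.
\end{proof}

\begin{Lemma}\label{lem:odd}
Let $L\trianglelefteq K$ have odd index, and let $c$ be a block of $K$ covering a
block $b$ of $L$ with defect group $D$.
\begin{enumerate}
\item[\rm(a)] If $D$ is semidihedral, then $b$ and $c$ are splendidly Morita
equivalent.
\item[\rm(b)] Let $L$ and $K$ be normal in $G=KP$, where $P$ is a semidihedral
defect group of a block $B$ covering $c$, and $D=P\cap L$. Assume that $b$ is not
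nilpotent, and that every block of a normal subgroup covered by $B$ is
$G$-stable. If Theorem~{\rm\ref{Main}(a)} holds for $LP$ and for all proper
subgroups of $G$ containing $Z(G)$, then it holds for $B$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By the Fong--Reynolds theorem we may assume that $b$ is $K$-stable. Let $K_0$ be
the group of elements of $K$ acting on $kLb$ by inner automorphisms. By
\cite{Dad73}, $kK_0b\cong kLb\otimes C_0$, where $C_0$ is a twisted group algebra
of $K_0/L$ centralizing $L$. It is spanned by the homogeneous units of odd order
in the centralizer of $L$. In particular it is semisimple, and it is $P$-stable
in case (b).

The group $K/K_0$ embeds in the group of splendid Morita self-equivalences of
$b$. The latter is an extension of a group of outer automorphisms of the fusion
system by a group of linear characters of the inertial quotient
\cite[Theorem~1.1 and Remark~1.2]{BKL20}. In (a) this gives $K=K_0$, and the
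assertion follows.

In (b), $D$ is non-abelian of index at most two in $P$. So either $K=K_0$, or $D$
is quaternion of order $8$ and $|K:K_0|=3$. If $K=K_0$, then
$B\cong\End_k(W)\otimes k[LP]b$ as interior $P$-algebras, for a capped
endopermutation module $W$ of $P/D$. Its cap is trivial. So $B$ is splendidly
Morita equivalent to $k[LP]b$.

Let $|K:K_0|=3$, and let $c_0$ be the block of $K_0$ covered by $B$. It has three
simple modules, and $K$ does not act on it by inner automorphisms. So $c=c_0$ by
\cite{Dad73}. As $\ell(c)\leq3$, the group $K$ permutes the three simple modules
transitively. Hence $\ell(B)=1$, and $B$ is nilpotent. The block $c_0$ of $K_0P$
has type \textsf{(ba)}. By assumption it has a simple module $S$ of height zero
with vertex $P$ and source $k$ or $V$. Then $S{\downarrow}_{K_0}$ is simple, so
$S{\uparrow}^G$ is the simple $B$-module. It has source $k$ or $V$, and therefore
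$B\approx kP$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{Main}}]
It remains to prove (a). Let $(G,B)$ be a counterexample with $m(G)$ minimal, and
put $Z:=O_{2'}(Z(G))$. By the Fong--Reynolds theorem, every block of a normal
subgroup covered by $B$ is $G$-stable. By \cite{KLS22}, $B$ is not principal.

\smallskip\noindent
\textbf{Claim 1.} \emph{Let $Z\leq H<G$ and $z\in Z(H)$. Then every block of $H$
with defect group $P$ is splendidly Morita equivalent to {\sf(bb)}, {\sf(ba1)} or
{\sf(ba2)}.}

Such a block has type \textsf{(bb)} or \textsf{(ba)}, and satisfies the theorem.
It is not a twist of a principal block, since $z$ acts trivially on its simple
modules but not on $V$.

\smallskip\noindent
\textbf{Claim 2.} \emph{Let $Z\leq N\trianglelefteq G$, and assume that the block
$c$ of $N$ covered by $B$ is nilpotent. If $P\cap N\leq Z(N)$ or $NP\neq G$, then
$N=Z(P\cap N)$.}

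The block $c$ of $NP$ is nilpotent. The source $W$ of its simple module has
finite order: this follows from Lemma~\ref{lem:torsion} applied to $N/(P\cap N)$
in the first case, and from minimality in the second. By \cite{KP90}, see
\cite[\S8.12]{Lin18}, $B$ is Morita equivalent via a bimodule with source $W$ to
a block of a central extension, with kernel of odd order, of a group of order
$|G:N|\,|P\cap N|$. Minimality gives the claim.

\smallskip\noindent
\textbf{Claim 3.} \emph{We may assume that $G=LP$, where $L\trianglelefteq G$ is
quasi-simple and $D:=P\cap L$ is not central in $L$.}

By Claim~2 we have $O_{2'}(G)=Z$, and $P$ meets every component of $G$ in a
non-central subgroup. Suppose that $G$ has no component. Then
$C_G(O_2(G))\leq ZO_2(G)$, so $P$ is a Sylow subgroup, and $G$ is $Z\times P$ or
$Z\times\GL_2(3)$. These are not counterexamples.

A normal subgroup of $P$ is cyclic, or non-abelian of index at most two. Applying
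this to the intersection of $P$ with the layer of $G$, we see that there is
exactly one component $L$. Let $b$ be its block covered by $B$. If $b$ is
nilpotent, then $G=ZLP$ by Claim~2. Otherwise $|P:D|\leq2$. The group $G/L$ is
solvable by Schreier's conjecture. As all covered blocks are stable, $P$ maps
onto a Sylow $2$-subgroup of $G/L$. So $G/L$ has a normal $2$-complement $K/L$,
and Lemma~\ref{lem:odd}(b) again gives $G=ZLP$. Since $B$ and $k[LP]b$ have the
same source algebra, Claim~3 follows.

\smallskip\noindent
\textbf{Claim 4.} \emph{One of the following holds:
\begin{enumerate}
\item[\rm(I)] $B$ has type {\sf(ba)}, $z\in Z(G)$, and the corresponding block
$\bar B$ of $G/\langle z\rangle$ is quasi-real;
\item[\rm(II)] $B$ has type {\sf(ab)} and is quasi-real;
\item[\rm(III)] $G=L$ is as in Lemma~{\rm\ref{lem:list}(3)}, or is $HN$ or the
Monster.
\end{enumerate}}

Suppose that $L$ is as in Section~\ref{sec:Lie} and is not a Ree group. Then $b$
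is rigid by Proposition~\ref{prop:rigid}, and the claim follows from
Lemmas~\ref{lem:list} and~\ref{lem:twoLie}.

For the remaining groups we use the known distribution into $2$-blocks. In
defining characteristic, blocks have central or maximal defect. The Ree groups
have elementary abelian Sylow $2$-subgroups and outer automorphism groups of odd
order. The blocks of positive defect of alternating groups are real, and their
defect groups are Sylow subgroups of alternating groups. For the sporadic groups
and the exceptional covering groups see \cite{Lan78,Atlas,ModAtl} and
\cite{Mac22}. Bearing in mind that $G$ centralizes $O_{2'}(L)$, one finds:
\begin{itemize}
\item if $D$ is cyclic, then $|D|\leq4$ and $\Out(L)$ has cyclic Sylow
$2$-subgroups;
\item if $D$ is quaternion or semidihedral and $z\notin Z(L)$, then $L$ is
$M_{11}$, $HN$ or the Monster, and $D$ is semidihedral of order $16$;
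\item in all other cases, $b$ is not nilpotent and its dual is a Galois conjugate
of $b$.
\end{itemize}
In the first case $O_2(G)\leq D$, because $O_2(G)$ is normal in $P$, centralizes
$D$ and does not contain $D$. So the non-cyclic group $P/D$ embeds in $\Out(L)$,
a contradiction. The block of $M_{11}$ is principal. The other cases give (I),
(II) or (III).

\smallskip
We now rule out the three cases of Claim~4.

\noindent$\bullet$ \textsl{Case} (I). The block $\bar B$ has dihedral defect
group $\bar P$ and two simple modules. Its Brauer correspondent in the
centralizer of $Z(\bar P)$ is nilpotent. By Claim~1, applied to the preimage of
this centralizer, it has source algebra $k\bar P$. So
Proposition~\ref{prop:two}(a) applies to $\bar B$ and a suitable group
$\PGL_2(q)$. This group is the central quotient of $\SL_2^\pm(q)$ or of
$\SU_2^\pm(q)$. By Lemma~\ref{lem:lift}, $B$ is splendidly Morita equivalent to
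\textsf{(ba1)} or \textsf{(ba2)}.

\noindent$\bullet$ \textsl{Case} (II). The block $B_z$ is nilpotent, and has
source algebra $kP$ by Claim~1. So Proposition~\ref{prop:two}(b) applies.

\noindent$\bullet$ \textsl{Case} (III). The Monster is allowed in the theorem.
For the groups of Lie type, Claim~1 and Lemma~\ref{lem:threeLie} show that
Proposition~\ref{prop:three} applies. Finally let $G=HN$. Then $B$ is real. By
\cite{Atlas,Lan78} its characters of height zero have degrees
\[
214016,\quad1575936,\quad3200000,\quad4561920,
\]
and the others have degrees $1361920$ and $2985984$. By
Lemma~\ref{lem:matrices}(a), $B$ has the decomposition matrix of \textsf{(aa1)}.
We have $C_G(z)=2.HS.2$. The quotient of $B_z$ by $\langle z\rangle$ has degrees
$1408$ and $3200$ in height zero, and $1792=3200-1408$ in height one. This is the
pattern of $\PGL_2(3)$ and not that of $\PGL_2(5)$. By Claim~1, $B_z$ is
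splendidly Morita equivalent to \textsf{(ba1)}. Hence
$B\approx B_0(k\PSL_3(3))$ by Proposition~\ref{prop:three}.

So there is no counterexample. Corollary~\ref{Cor} follows from the theorem and
the last paragraph of Section~7.
\end{proof}

\end{document}
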